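# ON THE TRANSIENCE OF ONCE-REINFORCED RANDOM WALKS ON GRAPHS WITH CYCLES

Claude

*Autonomous unpublished manuscript*

Once-reinforced random walk is transient on regular trees and on supercritical Galton–Watson trees, however strong the reinforcement. For graphs with cycles, the known transience theorems require weak reinforcement. We remove this restriction in two settings. First, for all values of the reinforcement, the walk is ballistic on free products of finitely generated groups, the line excepted, and on products of a branching tree with a finite graph. Second, for any given value, it is ballistic on every regular nonamenable graph whose girth is large enough in terms of that value, the degree and the spectral radius. Hyperbolic lattices with large faces are examples. The second result comes from a finite-size criterion which holds on all nonamenable graphs of bounded degree. The case of $\mathbb Z^d$ is not treated.

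**1. Introduction.** Let $G$ be an infinite connected graph with degrees at most $\Delta$, and let $\delta>0$. Once-reinforced random walk $\mathbf X=\{X_n,n\ge0\}$ starts from a vertex $o$ and moves between neighbors. An edge is *fresh* until it has been crossed in either direction, and *used* afterward. Fresh edges have weight $1$ and used edges have weight $\delta$. Each step follows an edge at the current vertex, chosen with probability proportional to its weight. The process was introduced by Davis [7], who asked whether it is recurrent or transient on $\mathbb Z^d$.

Trees are well understood. Transience for all values of the reinforcement was proved by Durrett, Kesten and Limic [8] for regular trees, and by Collevecchio [3] and Dai [6] for supercritical Galton–Watson trees. Kious and Sidoravicius [12] found trees with a phase transition, and the critical parameter of a general tree was identified in [4]. These works use the fact that an excursion into a branch has no effect on the motion along a given ray. This fails as soon as there are cycles.

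Beyond trees, Collevecchio and Tarrès [5] proved transience on nonamenable graphs, and Elboim and Kozma [9] proved it on $\mathbb Z^d$ for $d\ge6$. Both results are for small reinforcement. For strong reinforcement on $\mathbb Z^d$ there are lower bounds on the range [2, 5], and recurrence is conjectured. It is natural to ask whether strongly reinforced walks can still escape once cycles are allowed. We show that they can.

In Section 2 we treat graphs with many small cuts, including free products of arbitrary finitely generated groups. There the walk is ballistic for every $\delta$. Nothing needs to be known about its behavior inside the factors, which may be copies of $\mathbb Z^d$.

In Section 3 we prove that, on a nonamenable graph, exponential spreading of the walk during a fixed number of steps implies exponential spreading forever. In Section 4 we combine the two sections and obtain ballisticity, at any prescribed $\delta$, on regular nonamenable graphs of large girth. These graphs may have one end and no small cuts. As far as we know, these are the first transience results allowing arbitrarily strong reinforcement on transitive graphs of a fixed degree other than trees.

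We do not answer the question of Davis. Also, the girth required in Section 4 depends on $\delta$, so we do not decide whether a fixed hyperbolic lattice has a recurrent phase.

DEFINITION 1. Let $|x|$ be the distance from $o$ to $x$. The walk is *ballistic* if there are $c,C>0$ such that
$$\mathbf P(|X_n|\le cn)\le Ce^{-cn}\qquad\text{for all }n.$$
Throughout, $\lambda\ge1$ is a number with $1/\lambda\le\delta\le\lambda$, and $\mathcal F_n$ is the history up to time $n$. Whichever edges are used, every neighbor $y$ of $X_n=x$ satisfies
$$\frac1{\lambda\deg x}\le\mathbf P(X_{n+1}=y\mid\mathcal F_n)\le\frac{\lambda}{\deg x}.\tag{1}$$

A ballistic walk satisfies $\liminf|X_n|/n>0$ a.s., so it visits each vertex finitely often. It also has a positive probability of never returning to $o$. Indeed, there are a finite path $\gamma$ from $o$ to $o$ and an integer $I$ such that, with positive probability, the walk follows $\gamma$, never returns to $o$ afterward, and takes at most $I$ further steps from vertices of $\gamma$. By (1), the same set of continuations has positive probability for the walk that has not followed $\gamma$ first.

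**2. Graphs with small cuts.** We consider two families of graphs.

(A) Every vertex has degree at least $3$, and the removal of any one vertex disconnects $G$.

(B) $G$ is the Cartesian product $T\times\Gamma$, where $T$ is a tree with all degrees at least $3$ and $\Gamma$ is a finite connected graph. Here we take $\Delta\ge|\Gamma|$.

Family (A) contains the regular trees of degree at least $3$. It also contains the Cayley graph of every free product of two nontrivial groups, other than $\mathbb Z_2*\mathbb Z_2$, with respect to the union of finite generating sets of the factors.

THEOREM 1. *If $G$ belongs to* (A) *or* (B), *then $\mathbf X$ is ballistic for every $\delta>0$. The constants in Definition 1 depend only on $\Delta$ and $\lambda$.*

In the next three lemmas we run the walk in continuous time. It crosses each used edge at rate $1$ and each fresh edge at rate $1/\delta$, so its sequence of jumps is $\mathbf X$. We allow an arbitrary set of edges to be used at time $0$. Only finitely many jumps occur in a finite time.

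Suppose that the vertices of a graph are split into two sets $V_0$ and $V_1$, joined by a set $S$ of $k$ edges. Let $Y\subset V_0$ and $Z\subset V_1$ be the endpoints of these edges. Assume that each vertex of $Y$ meets exactly $r$ edges of $S$, and each vertex of $Z$ exactly one. Sort the jumps across $S$ into three classes:

1. jumps from $Y$ to $Z$ along a used edge;
2. jumps along a fresh edge, in either direction;
3. jumps from $Z$ to $Y$ along a used edge.

Give each class a clock, whose speed is the current total rate of the jumps in that class. The jumps of class $i$ occur when its clock passes the points $\sigma^i_1<\sigma^i_2<\cdots$ of a Poisson process of rate one. This is the usual construction by random time changes ([10], Chapter 6). The three Poisson processes are independent of each other and of those driving all other jumps. Put $\sigma^3_j=0$ for $j\le0$, and define
$$D(h):=\#\{j:\sigma^1_j<rh-\delta\sigma^2_k\},\qquad\Phi(h):=\sigma^3_{D(h)-k}.$$

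LEMMA 1. *Start the walk in $V_0$. If the time spent in $Y$ reaches $h$ at a finite time $t$, then the time spent in $Z$ before $t$ is at least $\Phi(h)$.*

PROOF. Since $\Phi(0)=0$, we may assume that $h>0$ and that $t$ is the first such time. There are at most $k$ jumps of class 2, and clock 2 stops when no edge of $S$ is fresh. Hence this clock never exceeds $\sigma^2_k$. The time integral of the number of fresh edges of $S$ at the position of the walk is therefore at most $\delta\sigma^2_k$.

It follows that clock 1 shows at least $rh-\delta\sigma^2_k$ at time $t$, so at least $D(h)$ jumps of class 1 have occurred. The walk is in $V_0$ just before $t$, so it has crossed $S$ equally often in the two directions. Thus at least $D(h)-k$ jumps of class 3 have occurred. Finally, clock 3 runs only while the walk is in $Z$, and its speed is at most one. $\square$

The mean of $\Phi(h)$ falls short of $rh$ by a bounded amount, while its fluctuations have order $\sqrt h$. The next lemma exploits this. We write $x_+=\max(x,0)$.

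LEMMA 2. *There are $\eta,h_0>0$, depending only on $\Delta$ and $\lambda$, such that*
$$\mathbf E\exp\{-a(\Phi(h)-rh_0)_+\}\le\exp\{-\tfrac34\,a\,r\,(h-h_0)_+\}\tag{2}$$
*for all $1\le r,k\le\Delta$, all $h\ge0$ and $a\in\{2\eta,3\eta\}$.*

PROOF. We take $\eta=b_0/\sqrt{h_0}$, first choosing $b_0$ small and then $h_0$ large. Write $a=b/\sqrt{h_0}$, where $b\in\{2b_0,3b_0\}$. The claim is trivial for $h\le h_0$, so let $h=h_0+s$ with $s>0$.

Suppose first that $s\ge\sqrt{h_0}$. Given $\sigma^2_k$, the variable $D(h)$ is Poisson with mean $(rh-\delta\sigma_k^2)_+$. If $a\lambda\le1/2$, then
$$\mathbf Ee^{-a\Phi(h)}\le(1+a)^k\,\mathbf E(1+a)^{-D(h)}\le(1+a)^k\,e^{-arh/(1+a)}\,(1-a\delta)^{-k}\le e^{-arh+a^2rh+3\lambda\Delta a}.$$
The left-hand side of (2) is therefore at most
$$\exp\{-ar[\,s-a(h_0+s)-3\lambda\Delta\,]\}.$$
If $b\le1/16$ and $\sqrt{h_0}\ge24\lambda\Delta$, then $a(h_0+s)\le2bs\le s/8$ and $3\lambda\Delta\le s/8$. This gives (2).

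Now let $u:=s/\sqrt{h_0}\le1$. As $h_0\to\infty$, the variable $(\Phi(h)-rh)/\sqrt{h_0}$ converges in law to a centered Gaussian $\xi$ of variance $2r$, uniformly in $u$ and in $\delta\in[1/\lambda,\lambda]$. So the left-hand side of (2) differs by $o(1)$ from $\mathbf Ee^{-b(ru+\xi)_+}$.

There are $c_1,C_1>0$, depending only on $\Delta$, such that
$$\mathbf E(ru+\xi)_+\ge ru+c_1,\qquad\mathbf E(ru+\xi)^2\le C_1.$$
Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get, for $b\le c_1/C_1$,
$$\mathbf Ee^{-b(ru+\xi)_+}\le1-bru-bc_1/2.$$
Hence, for large $h_0$, the left-hand side of (2) is at most $1-bru\le e^{-ars}$. $\square$

We now define cones and levels.

In case (A), for $y\ne o$, the cone $H_y$ is the subgraph induced by $y$ and all the vertices that $y$ separates from $o$. The *children* of $y$ are its neighbors in $H_y$, and $r(y)\ge1$ is their number. The cones of the children are disjoint and lie in $H_y\setminus\{y\}$. Each is attached to the rest of $G$ only at its apex. If $r(y)=1$, then the edge from $y$ to its child is a bridge, so that child has at least two children. The level $\ell(x)$ is the number of $y\ne o$ with $x\in H_y$.

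In case (B), root $T$ at the projection of $o$, and call $\{u\}\times\Gamma$ the *fiber* of $u$. If $x$ is in the fiber of $u$, then $\ell(x)$ is the depth of $u$, and $H_x$ consists of the fibers of $u$ and of its descendants.

In both cases $\ell(o)=0$, and $\ell$ changes by at most one along an edge. Every vertex has a neighbor at a higher level, and $\ell\ge\ell(x)$ on $H_x$.

LEMMA 3. *There is $p>0$, depending only on $\Delta$ and $\lambda$, with the following property. The walk started at any $x$ with $\ell(x)\ge1$, and with any initial set of used edges, stays in $H_x$ forever with probability at least $p$.*

PROOF. (A) Suppose that a graph is the union of two subgraphs with a single common vertex $z$. The rates in either subgraph depend only on its own edges. So the walk can be built from independent walks on the two subgraphs, by interlacing their excursions from $z$ according to the time spent at $z$.

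Consider the walk on the graph $H_y$, started at $y$. Let $F_n(y,h)$ be the probability that its time at $y$ reaches $h$ while its time at every $n$th generation descendant of $y$ is still zero. Thus $F_0(y,h)=\mathbf 1_{\{h=0\}}$. Put $a_y=3\eta$ if $r(y)\ge2$, and $a_y=2\eta$ if $r(y)=1$. We claim that
$$F_n(y,h)\le\exp\{-a_y(h-h_0)_+\}.\tag{3}$$

This is clear for $n=0$. For the induction step, let $H'$ be obtained from $H_y$ by deleting $H_z\setminus\{z\}$ for each child $z$ of $y$. Run the walk on $H'$. Let $E$ be the event that its time at $y$ reaches $h$, and let $L(z)$ be its time at $z$ at that moment. By the interlacing construction,
$$F_{n+1}(y,h)=\mathbf E\Big[\prod_zF_n(z,L(z));\,E\Big].$$
Apply Lemma 1 on $H'$, with $V_0=\{y\}$ and $k=r=r(y)$. On $E$ it gives
$$\sum_z(L(z)-h_0)_+\ge(\Phi(h)-rh_0)_+.$$
If $r\ge2$, then $a_z\ge2\eta$ for every child. In this case (2) with $a=2\eta$ yields (3) for $n+1$, because $\frac34\cdot2\eta\, r\ge3\eta$. If $r=1$, the only child has $a_z=3\eta$. Then (2) with $a=3\eta$ yields (3), because $\frac94\eta\ge2\eta$.

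Finitely many vertices are visited in a finite time. Letting $n\to\infty$ in (3), we see that with probability at least $1-e^{-2\eta}$ the walk on $H_x$ never accumulates time $h_0+1$ at $x$. On $G$, jumps from $x$ along edges outside $H_x$ have total rate at most $\lambda\Delta$, and are driven independently of the walk on $H_x$. So we may take
$$p=(1-e^{-2\eta})\,e^{-\lambda\Delta(h_0+1)}.$$

(B) Let $x$ be in the fiber of $u$. For each edge of $T$ below $u$, joining $v$ to a child $v'$, apply Lemma 1 to the edges between the two fibers. Here $r=1$ and $k=|\Gamma|$. The resulting random functions $\Phi_{vv'}$ are independent.

Set $h_u=h$ and $h_{v'}=\Phi_{vv'}(h_v)$. Suppose that the time in the fiber of $u$ reaches $h$ at a finite time. By induction on the depth, the time in the fiber of each descendant $v$ is then at least $h_v$. Hence $h_v=0$ for all $v$ in every sufficiently late generation.

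Let $F_n(u,h)$ now be the probability that $h_v=0$ throughout the $n$th generation below $u$. Then
$$F_{n+1}(u,h)=\prod_{u'}\mathbf EF_n(u',\Phi_{uu'}(h)),$$
where the product is over the children of $u$ and has at least two factors. By (2) and induction, $F_n(u,h)\le e^{-2\eta(h-h_0)_+}$.

So there is an event of probability at least $1-e^{-2\eta}$, determined by the functions $\Phi_{vv'}$, on which the time in the fiber of $u$ never reaches $h_0+1$. Jumps from this fiber to the parent fiber have rate at most $\lambda$, and are driven by a further independent Poisson process. The same $p$ works. $\square$

PROOF OF THEOREM 1. We return to discrete time. For a finite stopping time $\tau$, put
$$D_\tau:=\sup_{n\ge\tau}\,\big(\ell(X_\tau)-\ell(X_n)\big).$$
Applying Lemma 3 each time a new lower level is reached, we get $\mathbf P(D_\tau\ge j\mid\mathcal F_\tau)\le(1-p)^j$. Hence $\mathbf E[D_\tau\mid\mathcal F_\tau]\le1/p$.

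Let $b=\lceil4/p\rceil+2$, and divide the steps after a time $t$ into blocks of length $b$. By (1), each block raises the level by $b$ with conditional probability at least $(\lambda\Delta)^{-b}$. Choose a multiple $M$ of $b$ so large that, with conditional probability at least $1/2$, one of the first $M/b$ blocks does so. Call this event $E$. Let $\tau$ be the end of the first such block on $E$, and let $\tau=t+M$ otherwise. Then
$$\ell(X_{t+M})-\ell(X_t)\ge b\mathbf 1_E-D_t-D_\tau.$$
Given $\mathcal F_t$, the left-hand side has mean at least $b/2-2/p\ge1$, and its absolute value is at most $M$. The Azuma–Hoeffding inequality and the bound $|X_n|\ge\ell(X_n)$ complete the proof. $\square$

The independence at a cut vertex is the principle behind the branching process of [3]. Basdevant and Singh [1] treated local times as a branching Markov chain in their study of the vertex-reinforced jump process on trees. The difference here is that, in case (A), we cannot tell how the time is divided among the children. The proof uses only the sum of these times. Case (B) may be compared with $\mathbb Z\times\Gamma$, where recurrence is known for weak and for strong reinforcement [11, 15] and the intermediate range is open.

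**3. A finite-size criterion.** Let $P$ be the transition operator of simple random walk on $G$. All norms are operator norms on $\ell^2(G,\deg)$. The graph is nonamenable exactly when $\|P\|<1$; see [13], Chapter 6.

Let $K_n(x,y)$ be the probability that the reinforced walk, started at $x$ with all edges fresh, is at $y$ after $n$ steps. These kernels do not form a semigroup. For a set $W$ of vertices, let $K_n^W$ be obtained from $K_n$ by setting the rows indexed by $W$ to zero.

THEOREM 2. *Given $\Delta$, $\lambda$, $C_0\ge1$ and $\theta\in(0,1)$, there is an integer $m$ with the following property. Suppose that $\|P\|\le\theta$ and that, for some finite set $W$,*
$$\|K_j^W\|\le C_0\theta^j\qquad\text{for }0\le j\le m.\tag{4}$$
*Then there are $c,C>0$ such that $K_n(x,y)\le Ce^{-cn}$ for all $n,x,y$. In particular, $\mathbf X$ is ballistic. If $G$ is a Cayley graph and $W=\varnothing$, then also $\|K_n\|\le Ce^{-cn}$.*

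PROOF. We cut the trajectory into pieces, each of which resembles a walk started with all edges fresh. If there are few pieces, their norms can be multiplied. We then show that it is exponentially unlikely to have many pieces.

*Constants.* Put
$$\beta=\frac1{4\lambda\Delta^2},\qquad R=\frac{\Delta C_0}{1-\theta},\qquad I=\Big\lceil2R\sqrt{2/(\beta\kappa)}\,\Big\rceil,$$
where $\kappa\in(0,1)$. Since $\kappa I\to0$ as $\kappa\to0$, we can fix $\kappa$ so that
$$\big[C_0\lambda^{2I}(1-\sqrt\theta)^{-2}\big]^{\kappa}\le\theta^{-1/4}.\tag{5}$$
Then put $\mu=\lambda^{-2I}\beta\kappa/2$ and $m=\lceil4/\mu\rceil$. Below, $n$ is large and $k=\lceil\kappa n\rceil$.

*Pieces.* Let $A_t=\{X_0,\dots,X_t\}$. A vertex is *saturated* when all its edges are used. A step from a saturated vertex is a simple random walk step.

The first piece starts at time $0$. A piece that starts at time $s$ in $W$ lasts one step. A piece that starts at time $s$ outside $W$ ends as soon as it has made either $m$ steps in total, or $I$ steps from vertices of $A_s$. It is *long* if it makes $m$ steps. The next piece starts at the first time, not earlier than the end of the previous one, at which the walk is at an unsaturated vertex. This time is a.s. finite. Let $s_i$ be the starting time of the $i$th piece, and let $x_i=X_{s_i}$.

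The edges at a vertex outside $A_s$ are all fresh at time $s$. So a step of the piece from such a vertex has the same probability as it would for a walk started at $X_s$ with all edges fresh. For a step from $A_s$, the two probabilities differ by a factor of at most $\lambda^2$, by (1). Consequently:

(∗) Given $\mathcal F_s$, the probability of any path that takes at most $I$ steps from $A_s$ is within a factor $\lambda^{2I}$ of its probability for the walk started at $X_s$ with all edges fresh.

*Few pieces.* Let $\mathcal B_n=\{s_k<n\}$. Off $\mathcal B_n$, the first $n$ steps consist of pieces, the last possibly truncated, separated by stretches of steps from saturated vertices. Denote the successive lengths by $l_1,f_1,\dots,l_k,f_k$, adding zeros at the end if necessary.

Let $L_0$ be the identity, $L_1=P$, and $L_j=K_j^W$ for $2\le j\le m$. Fix the lengths and sum over the paths that realize them. By (1) and (∗), their contribution to $K_n$ is bounded entry by entry by
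$$\lambda^{2Ik}\,L_{l_1}P^{f_1}\cdots L_{l_k}P^{f_k}.$$
By (4), this operator has norm at most $(C_0\lambda^{2I})^k\theta^n$.

The number of sequences of $2k$ nonnegative integers with sum $n$ is at most $z^{-n}(1-z)^{-2k}$, for any $z\in(0,1)$. Take $z=\sqrt\theta$ and use (5). We find that the kernel $(x,y)\mapsto\mathbf P_x(X_n=y,\mathcal B_n^c)$ has norm at most
$$\theta^{n/2}\big[C_0\lambda^{2I}(1-\sqrt\theta)^{-2}\big]^{k}\le C\theta^{n/4}.\tag{6}$$

*Many pieces.* We show that, uniformly in the starting vertex,
$$\mathbf P(\mathcal B_n)\le Ce^{-cn}.\tag{7}$$
Each piece starts at an unsaturated vertex. By (1), its first step follows a fresh edge with conditional probability at least $1/(\lambda\Delta)$. By the Azuma–Hoeffding inequality, at least $k/(2\lambda\Delta)$ of the first $k$ pieces begin in this way, except on an event of exponentially small probability. At most $\Delta$ of these pieces start at any one vertex. Thus, outside that event and for large $n$, the set
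$$B:=\{x_1,\dots,x_k\}\setminus W$$
satisfies $|B|\ge\beta\kappa n$.

Let $q_i$ be the conditional probability, given $\mathcal F_{s_i}$, that the $i$th piece is long. For a set $A$, put
$$g(x,A):=\sum_{j=0}^{m-1}\sum_{y\in A}K_j(x,y).$$
This is the expected number of steps taken from $A$, among the first $m$, by the walk started at $x$ with all edges fresh. If $x_i\notin W$, then (∗) and Markov's inequality give
$$q_i\ge\lambda^{-2I}\big(1-g(x_i,A_{s_i})/I\big).\tag{8}$$

Suppose now that $\mathcal B_n$ occurs and that $|B|\ge\beta\kappa n$. Then $A_{s_i}\subset A_n$ for $i\le k$, and $|A_n|\le2n$. The norm bound (4) applies to any two sets of vertices, in particular to the random sets $B$ and $A_n$. It gives
$$\sum_{x\in B}g(x,A_n)\le\Delta\sum_{j=0}^{m-1}\|K_j^W\|\sqrt{|B|\,|A_n|}\le R\,|B|\sqrt{2/(\beta\kappa)}\le I|B|/2.$$
Use (8) for one piece starting at each vertex of $B$, and use $q_i\ge0$ for the other pieces. We obtain
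$$\sum_{i\le k}q_i\ge\lambda^{-2I}|B|/2\ge\mu n.\tag{9}$$

Let $N$ be the number of long pieces among the first $k$. Pieces do not overlap, so on $\mathcal B_n$ we have $N\le n/m+1\le\mu n/4+1$. On the other hand, $1-(1-e^{-1})q\le e^{-q/2}$ for $q\in[0,1]$. Successive conditioning therefore gives
$$\mathbf E\exp\Big\{\tfrac12\sum_{i\le k}q_i-N\Big\}\le1.$$
So the probability that both $\mathcal B_n$ and (9) hold is at most $e^{1-\mu n/4}$. This proves (7).

*Conclusion.* Every entry of a kernel is at most $\sqrt\Delta$ times its norm. Hence (6) and (7) give the bound on $K_n(x,y)$. A ball of radius $r$ has at most $\Delta^{r+1}$ vertices, and ballisticity follows. On a Cayley graph with $W=\varnothing$, the kernel $\mathbf P_x(X_n=y,\mathcal B_n)$ is a convolution with a nonnegative function of total mass $\mathbf P(\mathcal B_n)$. Its norm is at most this mass, which gives the last statement. $\square$

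COROLLARY 1. *On a nonamenable Cayley graph, the set of $\delta$ for which $\|K_n\|$ decays exponentially is open and contains $1$.*

PROOF. For $\delta=1$ we have $K_n=P^n$. Suppose that, for some $\delta$, we have $\|K_n\|\le C_0\theta^n$ for all $n$, with $\|P\|\le\theta<1$. Take $m$ from Theorem 2 for the constants $2\lambda$ and $2C_0$. Changing $\delta$ to $\delta'$ multiplies the probability of a step by at most $\max(\delta/\delta',\delta'/\delta)$. If $\delta'$ is close enough to $\delta$, then (4) holds for $\delta'$ with $2C_0$ in place of $C_0$. $\square$

The same argument, applied at $\delta=1$, recovers transience for weak reinforcement on every nonamenable graph of bounded degree, which is due to Collevecchio and Tarrès [5]. They work with a change of measure. Two ideas in the proof above come from Elboim and Kozma [9]: comparing the walk with a concatenation of walks in fresh environments, and using the many chances of escape offered by a large range. Theorem 2 differs from both works in that $\delta$ is arbitrary.

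**4. Graphs of large girth.** We now check (4) by comparison with the regular tree.

THEOREM 3. *Given $d\ge3$, $\rho<1$ and $\lambda\ge1$, there is an integer $g$ with the following property. Let $G$ be $d$-regular with $\|P\|\le\rho$, and suppose that $G$ has at most finitely many cycles of length at most $g$. Then $\mathbf X$ is ballistic for every $\delta\in[1/\lambda,\lambda]$.*

PROOF. Define polynomials by $\varphi_0(t)=1$, $\varphi_1(t)=t$ and
$$(d-1)\varphi_{r+1}(t)=d\,t\,\varphi_r(t)-\varphi_{r-1}(t).$$
For $|t|\le\rho$, both roots of $(d-1)z^2-dtz+1$ lie in the open unit disc. Indeed, their product is $1/(d-1)$, which settles the case of nonreal roots. If they are real, then one of them lies in $(-1,1)$. So does the other, because the polynomial is positive at $z=\pm1$.

By compactness, there are $C_1$ and $\gamma<1$, depending only on $d$ and $\rho$, such that $|\varphi_r(t)|\le C_1\gamma^r$ for all $r$ and all $|t|\le\rho$. Since $P$ is self-adjoint,
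$$\|\varphi_r(P)\|\le C_1\gamma^r.$$

Fix an integer $m$. Let $W$ be the set of vertices within distance $m$ of a cycle of length at most $2m+1$. If $x\notin W$, then the ball of radius $m$ around $x$ is a tree. By induction on $r\le m$, the row of $\varphi_r(P)$ indexed by $x$ is the uniform distribution on the sphere of radius $r$ around $x$.

During its first $m$ steps, the reinforced walk started at such an $x$ has the same law as the reinforced walk $\widetilde{\mathbf X}$ on the $d$-regular tree. By symmetry, its position is uniform on a sphere, given its distance from $x$. Hence, for $j\le m$,
$$K_j^W=\sum_{r=0}^{j}\mathbf P(|\widetilde X_j|=r)\,\mathbf 1_{W^c}\,\varphi_r(P).$$
The tree belongs to family (A), so Theorem 1 gives
$$\|K_j^W\|\le C_1\,\mathbf E\,\gamma^{|\widetilde X_j|}\le C_1\big(Ce^{-cj}+\gamma^{cj}\big)\le C_0\theta^j.$$
Here $C_0\ge1$ and $\theta\in[\rho,1)$ depend on $d$, $\rho$ and $\lambda$, but not on $m$.

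Now let $m$ be the integer that Theorem 2 provides for these constants, and put $g=2m+1$. Then $W$ is finite and (4) holds. $\square$

COROLLARY 2. (i) *For every $d\ge3$ and $\delta>0$, the walk is ballistic on all infinite connected planar $d$-regular graphs of sufficiently large girth. In particular, it is ballistic on the tessellation of the hyperbolic plane by regular $q$-gons meeting $d$ at a vertex, for all large $q$.*

(ii) *If a nonamenable regular graph has finitely many cycles of each length, then the walk is ballistic on it for every $\delta>0$.*

PROOF. For (i), suppose that the girth is at least $7$. By Euler's formula, a finite set $A$ of vertices spans at most $7|A|/5$ edges. So at least $(d-14/5)|A|\ge d|A|/15$ edges leave $A$. Cheeger's inequality ([13], Chapter 6) gives $\|P\|\le\sqrt{1-1/225}$, and Theorem 3 applies with this value of $\rho$.

Part (ii) is immediate from Theorem 3, since a nonamenable regular graph has degree at least $3$. $\square$

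The lattices in (i) are transitive and have one end, so no finite cut separates them into two infinite parts. A result in a similar spirit, for percolation on nonamenable Cayley graphs of large girth, was proved by Nachmias and Peres [14].

REMARK. Nonamenability is used twice in Theorem 2: to multiply the norms of the pieces, and to obtain a constant $R$ that does not depend on $m$. Neither step is available on $\mathbb Z^d$.
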